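\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\pt{\partial}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Op{\operatorname{Op}}
\def\Tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\bx{\mathbf x}

\begin{document}
\title[Steklov and Laplacian eigenvalues under a lower curvature bound]{Comparison of Steklov and boundary Laplacian eigenvalues on noncollapsed convex domains with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a domain with convex boundary in a Riemannian manifold, we bound the difference between the $j$-th Steklov eigenvalue and the square root of the $j$-th Laplacian eigenvalue of the boundary, uniformly in $j$, using only lower bounds for the sectional curvature and for the volume of balls. No upper bound for the principal or sectional curvatures is needed, and no lower bound for the rolling radius or the injectivity radius. Both sequences satisfy Weyl's law with a uniformly bounded remainder. An example shows that the volume hypothesis cannot be dropped. The main tools are the geometry of Alexandrov spaces and a trace formula for dissipative operators.
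\end{abstract}

\section{Introduction}\label{sec1}

Let $(M,g)$ be a Riemannian manifold of dimension $n+1\geq2$, and let $\Omega\subset M$ be a relatively compact domain whose boundary $\Sigma$ is nonempty and of class $C^2$. We write $\nu$ for the outward unit normal, $II=\nabla\nu$ for the second fundamental form and $K_M$ for the sectional curvature. Two spectra are attached to $\Omega$. The first, $0=\sigma_0<\sigma_1\leq\cdots$, is that of the Steklov problem
\begin{equation}
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\pt u}{\pt\nu}=\sigma u\ \text{ on }\Sigma;
\end{equation}
see \cite{GP17} for background. The second, $0=\lambda_0\leq\lambda_1\leq\cdots$, is that of $-\Delta_\Sigma$.

Provenzano and Stubbe \cite{PS19} bounded $|\sigma_j-\sqrt{\lambda_j}|$ independently of $j$ for Euclidean domains. Xiong \cite{Xio18} carried this over to convex domains in Riemannian manifolds. He obtained the bound $\max\{n/2,1\}\kappa_+$ when $-a\leq K_M\leq0$ and $0<\sqrt a\leq II\leq\kappa_+$, and the bound $\max\{n/2,1\}(a+\kappa_+^2)^{1/2}$ when $0<K_M\leq a$ and $0\leq II\leq\kappa_+$. Colbois, Girouard and Hassannezhad \cite{CGH20} allowed arbitrary two-sided bounds for $K_M$ and $II$, given a lower bound for the rolling radius. For the inequality bounding $\sigma_j$ from above they needed only lower bounds for the Ricci curvature, the mean curvature and the rolling radius. Girouard, Karpukhin, Levitin and Polterovich \cite{GKLP22} treated $C^{1,1}$ boundaries, and an operator version is given in \cite{FPS26}.

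All these constants blow up when $\Sigma$ develops an edge. We show that for convex boundaries the difference itself stays bounded, even if the curvature of $M$ concentrates as well. Below, $B(p,r)$ is the ball for the length metric of $\bar\Omega$, and $\omega_n$ is the volume of the unit ball of $\R^n$.

\begin{thm}\label{thm1}
Suppose that, for some $r,v>0$,
\begin{equation}\label{hyp}
K_M\geq-r^{-2}\ \text{ in }\Omega,\qquad II\geq0,\qquad |B(p,r)|\geq v\,r^{n+1}\ \text{ for all }p\in\Sigma.
\end{equation}
Then there is a constant $C$, depending only on $n$ and $v$, such that
\begin{equation}\label{main}
|\sigma_j-\sqrt{\lambda_j}|\leq \frac Cr\qquad\text{for all }j\geq0.
\end{equation}
More precisely, with $s_j=2\pi\big(j/(\omega_n|\Sigma|)\big)^{1/n}$,
\begin{equation}\label{weyl}
|\sigma_j-s_j|+|\sqrt{\lambda_j}-s_j|\leq\frac Cr\qquad\text{for all }j\geq0.
\end{equation}
\end{thm}

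\begin{rem}
Theorem \ref{thm1} applies to the domains in both cases of \cite{Xio18}. The upper bounds for $II$ and $K_M$, and the condition $II\geq\sqrt a$, are replaced by the volume bound. In the first case, if $M$ is simply connected, a ball of radius $1/\kappa_+$ rolls inside $\Omega$. We may then take $r=1/\kappa_+$ and $v=2^{-n-1}\omega_{n+1}$, which gives back a bound $C_n\kappa_+$. Our constant is not explicit, so the explicit constants of \cite{PS19,Xio18,CGH20} remain preferable when the geometry is bounded.
\end{rem}

\begin{rem}
Estimate \eqref{weyl} turns the Weyl-type upper bound of \cite{Xio18} into a two-sided bound with the exact leading constant. For $n\geq2$ the right-hand side of \eqref{main} cannot be replaced by a sequence tending to zero, since $\sqrt{\lambda_j}-\sigma_j\to(n-1)/2$ on the unit ball. On nonsmooth domains, precise Steklov asymptotics were found in \cite{LPPS22} for curvilinear polygons, and the leading term was found in \cite{Roz23} for Lipschitz domains.
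\end{rem}

In nonnegative curvature, only the diameter and the volume enter.

\begin{corr}\label{corr1}
If $K_M\geq0$ in $\Omega$, $II\geq0$, and $\bar\Omega$ has intrinsic diameter $D$, then $|\sigma_j-\sqrt{\lambda_j}|\leq C/D$ for all $j$, where $C$ depends only on $n$ and $|\Omega|/D^{n+1}$.
\end{corr}

The volume hypothesis cannot be removed, or replaced by a bound for the inradius.

\begin{prop}\label{prop-ex}
For $n\geq2$, the supremum of $\sqrt{\lambda_j}-\sigma_j$ over all $j$ and all smooth bounded convex domains in $\R^{n+1}$ containing a unit ball is infinite.
\end{prop}

The comparisons cited above rest on a Pohozaev identity with a Lipschitz extension of $\nu$, over which \eqref{hyp} gives no control. We count eigenvalues instead. First we show that near $\Sigma$ the domain is close, in the mean, to the cylinder $\Sigma\times[0,\infty)$, and that $\Sigma$ can be cut into charts in which the metric has bounded variation. In each chart the count is then reduced to that of the negative eigenvalues of a matrix. This number is read off from the argument of a determinant, while the symbol of the matrix is gradually smoothed and given a positive imaginary part.

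Several of the ideas have classical sources. The bounded variation of the metric in distance coordinates goes back to Perelman \cite{Per94}, and Lipschitz extension from a set defined by a maximal function is used in \cite{AF84}. Smoothing of coefficients underlies the sharp Weyl laws of \cite{Zie99,BI03}. For determinants under complex deformation see \cite{MS02}. The conjugation in Lemma \ref{lem-sector} is modelled on \cite{CT73,JMP84}.

Section \ref{sec2} contains the geometric estimates. In Section \ref{sec3} we prove the trace formula and deduce the count for matrices. Theorem \ref{thm1}, Corollary \ref{corr1} and Proposition \ref{prop-ex} are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We assume \eqref{hyp}, scaled so that $r=1$. The letters $c,C$ denote positive constants depending only on $n$ and $v$. We may assume that $\Sigma$ is smooth and $II>0$. Indeed, approximate $\Sigma$ in $C^2$ by smooth hypersurfaces, and make a $C^2$-small conformal change whose factor increases in the outward direction. Each eigenvalue changes arbitrarily little, and after a rescaling \eqref{hyp} holds with a smaller $v$.

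Let $d$ and $d_\Sigma$ be the length metrics of $\bar\Omega$ and $\Sigma$, and let $B_\Sigma$ denote balls for $d_\Sigma$. Put $t=d(\cdot,\Sigma)$. A nearest point on $\Sigma$ is called a foot point. Shortest paths in $\bar\Omega$ are geodesics, and $\bar\Omega$ is an Alexandrov space of curvature $\geq-1$ \cite{BGP92}. By the Bishop--Gromov inequality,
\begin{equation}\label{vol}
cs^{n+1}\leq|B(p,s)|\leq Cs^{n+1},\qquad p\in\Sigma,\ s\leq4.
\end{equation}
By Hessian comparison \cite{Kas82}, along unit speed geodesics we have, in the barrier sense,
\begin{equation}\label{conc}
t''\leq\tanh t\leq\min\{t,1\}.
\end{equation}
Let $\Psi(x,s)=\exp_x(-s\nu)$, and let $\mathcal D\subset\Sigma\times[0,\infty)$ be the set of pairs for which $s$ is less than the cut time at $x$. Then $\Psi$ is a diffeomorphism of $\mathcal D$ onto a set of full measure, and $\|d\Psi\|\leq\cosh s$. We write $J$ for its Jacobian, and put $J=0$ outside $\mathcal D$.

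\begin{lem}\label{lem-basic}
There is $h_1\geq c$ such that the following hold.
\begin{enumerate}
\item $|\Sigma\cap B(p,s)|\leq Cs^n$ for $p\in\Sigma$ and $s\leq2$.
\item For $h\leq h_1$ there is a $(1+Ch)$-Lipschitz map $\Phi:\{t\leq h\}\to\Sigma$. It is homotopic to the inclusion along paths of length at most $Ch$, and the paths starting on $\Sigma$ stay in $\Sigma$.
\item $\min\{1,d_\Sigma\}\leq Cd$ on $\Sigma$, and $|B_\Sigma(p,s)|\geq cs^n$ for $s\leq1$.
\item $\int_\Sigma J(x,h)\,dx\geq(1-Ch)|\Sigma|$ for almost every $h>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x\in\Sigma$ let $V_x$ be the set of inward unit vectors whose geodesics stay in $\bar\Omega$ up to time $\theta s$. Polar coordinates give $cs^{n+1}\leq|B(x,s)|\leq C(\theta^{n+1}+|V_x|)s^{n+1}$. For a small fixed $\theta$ we get $|V_x|\geq c$, hence $\int_{V_x}|\la\xi,\nu\ra|\,d\xi\geq c$. By Santal\'o's formula, the velocity vectors of these segments, for $x\in\Sigma\cap B(p,s)$, form a set of Liouville measure at least $cs|\Sigma\cap B(p,s)|$. This set lies over $B(p,2s)$, so \eqref{vol} applies.

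(2) By (1), $|B(p,1)\cap\{t<h\}|\leq Ch$ for $h\leq1$. Hence there is $h_0\in[c,1]$ such that every ball $B(p,1)$, $p\in\Sigma$, meets $\{t\geq h_0\}$. Let $Q$ be a maximal $h_0$-separated subset of $\{t\geq h_0\}$, and put $f=\sum_{q\in Q}\chi(d(q,\cdot))$. Here $\chi$ is smooth, nondecreasing, constant on $[0,h_0/4]$ and on $[4,\infty)$, and $\chi'=1$ on $[h_0/2,3]$. Near each point at most $C$ terms are nonconstant, so $f$ is $C$-Lipschitz and $f''\leq C$ along geodesics. The gradient flow $\Phi_s$ of such a combination of distance functions exists, is $e^{Cs}$-Lipschitz, has speed at most $C$, and preserves the boundary \cite[Sections 2 and 4]{Pet07}.

Let $0<t(x)\leq h_1$. Let $\xi$ be the direction of a shortest path from $x$ to $\Sigma$, and $\zeta$ that of a shortest path to a point $q\in Q$ with $d(x,q)\leq4$. By \eqref{conc} and Sturm comparison,
\[
-\la\xi,\zeta\ra\geq d_xt(\zeta)\geq(h_0-h_1\cosh4)/\sinh4\geq c,
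\]
if $h_1$ is small. Some $q\in Q$ satisfies $h_0/2\leq d(x,q)\leq3$. Therefore $\la\nabla f,\xi\ra\geq d_xf(\xi)\geq c$, and $t$ decreases along the flow at rate at least $c$. We take $\Phi=\Phi_{Ch}$.

(3) Let $x,x'\in\Sigma$ and $h=d(x,x')\leq h_1$. The image under $\Phi$ of a shortest path from $x$ to $x'$, together with the flow lines of $x$ and $x'$, is a path in $\Sigma$ of length at most $Ch$. This proves the first claim. For small $s$, the foot points of the points of $B(p,s)$ therefore lie in $B_\Sigma(p,Cs)$. Thus $cs^{n+1}\leq Cs|B_\Sigma(p,Cs)|$, which gives the second claim.

(4) We may assume $h\leq h_1$. We claim that $\Phi$ maps $\{t=h\}$ onto $\Sigma$. Otherwise it misses a point of $\Sigma$ on $\{h'\leq t\leq h\}$ for some $h'<h$. This set contains a smooth closed hypersurface $\Sigma'$ homologous mod $2$ to $\Sigma$ in $\{t\leq h\}$. Since $\Phi|_\Sigma$ is homotopic to the identity, $\Phi_*[\Sigma']=[\Sigma]$, a contradiction. So $|\Sigma|\leq(1+Ch)^n\mathcal H^n(\{t=h\})$, and the coarea formula finishes the proof.
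\end{proof}

\begin{lem}\label{lem-trace}
For $p\in\Sigma$, $s\leq1/10$ and $u\in H^1(\Omega)$, with $u_B$ the mean of $u$ over $B$,
\[
\int_{\Sigma\cap B(p,s)}|u-u_{B(p,s)}|^2\leq Cs\int_{B(p,7s)}|\nabla u|^2 .
\]
\end{lem}

\begin{proof}
We may take $u$ smooth. We use the Poincar\'e inequality $\int_{B(x,s)}|u-u_{B(x,s)}|^2\leq Cs^2\int_{B(x,3s)}|\nabla u|^2$ \cite{KMS01}. With $r_i=2^{1-i}s$, telescoping gives, for $x\in\Sigma\cap B(p,s)$,
\[
|u(x)-u_{B(p,s)}|\leq C\sum_{i\geq0}\Big(r_i^{1-n}\int_{B(x,3r_i)}|\nabla u|^2\Big)^{1/2}.
\]
By Lemma \ref{lem-basic}(1) and Fubini's theorem, the square of the $i$-th term has integral over $\Sigma\cap B(p,s)$ at most $Cr_i\int_{B(p,7s)}|\nabla u|^2$. Now apply Minkowski's inequality.
\end{proof}

Let $\eta>0$ be a small dimensional constant, to be fixed in Lemma \ref{lem-collar}. For $p\in\Sigma$ let $\rho(p)$ be the supremum of all $s\leq1$ with the following property: there are $a_1,\dots,a_n\in\Sigma$ with $2s\leq d_\Sigma(p,a_i)<\infty$ such that
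\[
\bx=\big(d_\Sigma(a_i,\cdot)-d_\Sigma(a_i,p)\big)_{i=1}^n
\]
is a $(1+\eta)$-bi-Lipschitz embedding of $B_\Sigma(p,s)$ in $\R^n$. The function $\rho$ is positive and $1$-Lipschitz for $d_\Sigma$. By invariance of domain, the image of such a chart contains the ball of radius $s/(1+\eta)$. Let $G$ be the matrix of the metric of $\Sigma$ in the chart.

\begin{lem}\label{lem-chart}
We have $\int_\Sigma\rho^{-1}\leq C|\Sigma|$. In each of the above charts, $G$ has total variation at most $Cs^{n-1}$ on $\{|x|<s/2\}$.
\end{lem}

\begin{proof}
If $n=1$, then $\Sigma$ consists of circles of length at least $c$, so $\rho\geq c$ and $G=1$. Let $n\geq2$. The Gauss equation shows that $\Sigma$ has sectional curvature $\geq-1$, and its unit balls have volume at least $c$ by Lemma \ref{lem-basic}(3).

We use the estimate of Cheeger and Naber \cite[Theorem 1.3]{CN13} for the effective stratum of dimension $n-2$, together with the absence of codimension one singularities in noncollapsed limits \cite[Theorem 6.2]{CC97}. They give the following for every $\eta'>0$. In a unit ball of $\Sigma$, outside a set of volume at most $C(n,v,\eta')s^{3/2}$, each point $p$ has a radius $s'\in[s,1]$ for which $B_\Sigma(p,s')$ is $\eta's'$-close to a Euclidean ball in the Gromov--Hausdorff distance.

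If $\eta'$ is small, such a point has a strainer of length comparable to $s'$. By \cite[Theorem 9.4]{BGP92} the associated distance map is $(1+\eta)$-bi-Lipschitz on $B_\Sigma(p,cs')$. Since $\Sigma$ is covered by $C|\Sigma|$ unit balls, $|\{\rho<s\}|\leq Cs^{3/2}|\Sigma|$. This proves the first claim.

On $B_\Sigma(p,s)$ we have $\nabla^2\bx_i\leq C/s$, and therefore $|\nabla^2\bx_i|\leq C/s-\Delta_\Sigma\bx_i$ as measures. Testing with a cutoff function gives $|\nabla^2\bx_i|(B_\Sigma(p,3s/4))\leq Cs^{n-1}$. The entries of $G^{-1}$ are $\la\nabla\bx_i,\nabla\bx_k\ra$, and bi-Lipschitz maps change total variation by a bounded factor. The second claim follows.
\end{proof}

The next lemma takes the place of a bound for the rolling radius.

\begin{lem}\label{lem-collar}
There are a measurable set $\mathcal G$ with $\Sigma\times\{0\}\subset\mathcal G\subset\mathcal D$, and a function $\beta:\Sigma\times(0,\infty)\to[0,1]$ equal to $1$ outside $\mathcal G$, such that:
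\begin{enumerate}
\item on $\mathcal G$, the singular values of $d\Psi$ lie between $(1+C\beta)^{-1}$ and $1+C\beta$;
\item $\min\{1,d_\Sigma(x,x')\}\leq Cd(\Psi(x,s),\Psi(x',s'))$ for $(x,s),(x',s')\in\mathcal G$;
\item $\int_{\Sigma\times(0,s)}\beta\leq Cs^2|\Sigma|$ for all $s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y'$ move with unit speed along a normal geodesic before its cut time, and let $y$ be fixed. By \eqref{conc} and the first variation formula, the upper right derivative of $d(y,y')^2$ is at most $2(t(y')-t(y))+d(y,y')^2$. Take $(x,s),(x',s')\in\mathcal D$ with $s\leq s'$. Move both points from height $0$ to height $s$, and then the second one alone to height $s'$. This gives
\begin{equation}\label{short}
d(\Psi(x,s),\Psi(x',s'))^2\leq e^{2s'}\big(d_\Sigma(x,x')^2+(s'-s)^2\big).
\end{equation}

Put $\beta_0(x,s)=\min\{1,|1-J(x,s)|+s\}$. By Lemma \ref{lem-basic}(4)) and $J\leq\cosh^ns$, the function $\beta_0$ satisfies (3). Let $\mathcal G$ consist of $\Sigma\times\{0\}$ and of all $(x,s)\in\mathcal D$ such that $0<s<\eta\rho(x)$ and the mean of $\beta_0$ is at most $\eta$ on every ball of $\Sigma\times\R$ with centre $(x,s)$ and radius at most $s/2$. Put $\beta=\beta_0$ on $\mathcal G$ and $\beta=1$ elsewhere.

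On $\mathcal G$ we have $\beta\leq\eta$ by continuity, and (1) follows from $\|d\Psi\|\leq\cosh s$ and $J\geq1-\beta$. For (3) we estimate the complement of $\mathcal G$ below height $s\leq1/2$. Outside $\mathcal D$ we have $\beta_0=1$. The points of height at least $\eta\rho$ have volume at most $s|\{\rho\leq s/\eta\}|\leq Cs^2|\Sigma|$. The remaining points have volume at most $C\int_{\Sigma\times(0,2s)}\beta_0$, by the weak type inequality for the maximal function.

For (2), let $s\geq s'$ and $l=d(\Psi(x,s),\Psi(x',s'))>0$. If $l\geq\eta s$, then $d(x,x')\leq Cl$ and Lemma \ref{lem-basic}(3) applies. If $l<\eta s$, put $\varrho=l/(4\eta)$. Since $s-s'\leq l$, we have $\varrho\leq s'/2$. Suppose that $d_\Sigma(x,x')\geq2\varrho$. Then the balls of radius $\varrho$ about $(x,s)$ and $(x',s')$ are disjoint. Each has volume at least $(1-C_n\eta)\omega_{n+1}\varrho^{n+1}$, by the definition of $\rho$, and $J$ has mean at least $1-\eta$ on each. By \eqref{short}, $\Psi$ maps their intersections with $\mathcal D$ injectively into one ball of radius $e^{2\eta}\varrho+l$. Bishop's inequality gives $2(1-C_n\eta)\leq1+C_n\eta$, which is false once $\eta=\eta(n)$ is small. Hence $d_\Sigma(x,x')<2\varrho\leq Cl$.
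\end{proof}

\section{A trace formula and its consequences}\label{sec3}

This section is independent of the geometry. We identify $\T=\R^n/2\pi\Z^n$ with $[-\pi,\pi)^n$. From now on $d\xi$ is Lebesgue measure divided by $(2\pi)^n$. We write $\check b(x)=\int b(\xi)e^{ix\cdot\xi}d\xi$ and $\la x\ra=(1+|x|^2)^{1/2}$. The Fourier multiplier with symbol $b$, on $\R^n$ or on $\Z^n$, is $b(D)$. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$; for traces and determinants see \cite{Sim05}.

Fix a bounded measurable function $\Theta\geq0$ on $\R^n\times\R^n$ which is symmetric, satisfies the triangle inequality, and is not zero almost everywhere. Assume that it vanishes when both variables lie outside a bounded set $E$, and that
\begin{equation}\label{osc}
\int\Theta(x,x+u)\,dx\leq\mathcal R(1+|u|),\qquad u\in\R^n.
\end{equation}
A measurable family $(b_x)_{x\in\R^n}$ of smooth functions of $\xi$ is \emph{admissible} if $\|b_x\|_{C^k}\leq C_k$ and $\|b_x-b_z\|_{C^k}\leq C_k\Theta(x,z)$ for all $k$. Constants in this section may depend on $n$, $\sup\Theta$ and the constants in such hypotheses, but never on $\mathcal R$ or $E$.

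Let $\phi=c\la x\ra^{-n-2}$ have integral one. For $\ell\geq1$ put $\phi_\ell=\ell^{-n}\phi(\cdot/\ell)$ and
\[
\Gamma_\ell(x)=\iint\phi_\ell(x-y)\phi_\ell(x-z)\Theta(y,z)\,dy\,dz.
\]
From the form of $\phi$ and from \eqref{osc},
\begin{equation}\label{Gamma}
\begin{gathered}
0<\Gamma_\ell\leq C,\qquad|(\ell\pt_\ell)^i(\ell\pt_x)^\alpha\Gamma_\ell|\leq C_{i,\alpha}\Gamma_\ell,\\
\Gamma_\ell(x)\leq C\la x-x'\ra^{2n+4}\Gamma_\ell(x'),\qquad\int\Gamma_\ell\leq C\ell\mathcal R.
\end{gathered}
\end{equation}
We also regard $\Gamma_\ell$ as a diagonal matrix on $\ell^2(\Z^n)$. We say that a matrix $H$ \emph{has the symbol} $p$, an admissible family on $\T$, if for all $N$
\begin{equation}\label{symb}
\Big|H_{yy'}-\int\phi(y-z)\check p_z(y-y')\,dz\Big|\leq C_N\Gamma_1(y)\la y-y'\ra^{-N}.
\end{equation}
By \eqref{Gamma} and admissibility, the condition is unchanged if $\phi(y-z)$ is replaced by $\phi_\ell(\frac{y+y'}2-z)$ for a fixed $\ell$. Let $n_-(H)$ denote the number of negative eigenvalues.

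\begin{prop}\label{prop-count}
Let $H$ be a Hermitian matrix with real symbol $p$. Assume that $p_x\geq c_0>0$ for $x\notin E$, and that
\begin{equation}\label{nondeg}
|p_x(\xi)|\leq c_0\quad\Longrightarrow\quad|\xi|\leq1\ \text{ and }\ \xi\cdot\nabla p_x(\xi)\geq c_0.
\end{equation}
Then
\[
\Big|n_-(H)-\iint_{\{p_x(\xi)<0\}}dx\,d\xi\Big|\leq C\mathcal R.
\]
\end{prop}

The proof needs some preparation. Outside $E$, $p_x$ is a fixed function $p_\infty$. The matrix $p_\infty^{-1/2}(D)Hp_\infty^{-1/2}(D)$ has the same $n_-$ and has the symbol $p/p_\infty$. So we may assume $p_\infty=1$, after decreasing $c_0$.

Write $\Gamma=\Gamma_\ell$ and $I=\int\Gamma$. For $m=1$ or $m=\Gamma$, let $S(m)$ be the class of functions on $\R^n\times\T$ with $|\pt_x^\alpha\pt_\xi^{\alpha'}b|\leq C_{\alpha,\alpha'}\ell^{-|\alpha|}m(x)$, uniformly in $\ell$. Put
\[
\Op(b)_{yy'}=\check b\big(\tfrac{y+y'}2,y-y'\big),\qquad y,y'\in\Z^n.
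\]
Then $\Op(b)^*=\Op(\bar b)$, and $\Op(b)\Op(b')=\Op(b\#b')$ with
\[
b\#b'(x,\xi)=\sum_{u,u'\in\Z^n}\check b(x+\tfrac{u'}2,u)\,\check b'(x-\tfrac u2,u')\,e^{-i(u+u')\cdot\xi}.
\]
Taylor's formula in $x$ gives, for $b\in S(1)$ and $b'\in S(m)$,
\begin{equation}\label{comp}
b\#b'-bb'-\tfrac1{2i}\{b,b'\}\in\ell^{-2}S(m),
\end{equation}
where $\{b,b'\}=\pt_\xi b\cdot\pt_xb'-\pt_xb\cdot\pt_\xi b'$. Every term of the remainder contains two $x$-derivatives. By Schur's test, $\Op(b)$ is bounded for $b\in S(1)$. For $b\in S(\Gamma)$, Schur's test, summation of the entries and the midpoint rule give
\begin{equation}\label{bounds}
\begin{gathered}
\|\Gamma^{-1/2}\Op(b)\Gamma^{-1/2}\|\leq C,\qquad\|\Op(b)\|_1\leq CI,\\
\Tr\Op(b)=\iint b+O(\ell^{-2}I).
\end{gathered}
\end{equation}

The operator that we deform is $T=T_\ell=\Op(\tau)$, where
\[
\tau(x,\xi)=\tau_\ell(x,\xi)=\int\phi_\ell(x-z)p_z(\xi)\,dz+i\Gamma_\ell(x).
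\]
The derivatives of $\phi_\ell$ have integral zero. Hence $\tau\in S(1)$, while $\ell\pt_x\tau$ and $\ell\pt_\ell\tau$ belong to $S(\Gamma)$. Also $T-1$ is of trace class and $\im T=\Gamma>0$, so $T$ is invertible.

For each $x$, the function $\tau(x,\cdot)$ is within $C\Gamma(x)$ of some $p_z$ in $C^1$. So \eqref{nondeg} yields $c_1>0$ such that
\begin{equation}\label{nondeg2}
|\tau|\leq c_1\quad\Longrightarrow\quad|\xi|\leq1\ \text{ and }\ \xi\cdot\nabla_\xi\re\tau\geq c_0/2.
\end{equation}
Take a fixed smooth partition of unity on $\T$, subordinate to small balls. For a member $\psi$, supported in a ball with centre $e$, choose smooth functions $\theta$ and $\chi\geq0$ such that $\theta=1$ on $\operatorname{supp}\psi$, $\chi\theta=0$, and $\chi=1$ outside the ball. Put $\tau'=\tau+i\chi$ and $T'=\Op(\tau')$. This operator is invertible, being an injective compact perturbation of $1+i\chi(D)$. With $\pt_e=e\cdot\nabla_\xi$, \eqref{nondeg2} gives
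\begin{equation}\label{mourre}
\pt_e\re\tau'+C|\tau'|^2\geq c.
\end{equation}

\begin{lem}\label{lem-sector}
There is a constant $\ell_0$ such that, for $\ell\geq\ell_0$ and $b\in S(\Gamma)$,
\[
\Tr\big(T'^{-1}\Op(b)\big)=\iint\frac b{\tau'}+O(\ell^{-3/2}I),\qquad\Big|\int\frac b{\tau'}\,d\xi\Big|\leq C\Gamma(x).
\]
\end{lem}

\begin{proof}
The symbol $\pt_e\re\tau'+C|\tau'|^2-3c/4$ has a square root in $S(1)$. Applying \eqref{comp} to it, we get for large $\ell$
\[
\Op(\pt_e\re\tau')+CT'^*T'\geq c/2.
\]
For an integer $k\geq2$, to be chosen, put $b_\delta=\sum_{q\leq k}(i\delta\pt_e)^qb/q!$, and define $\tau'_\delta$ in the same way. Let $T'_\delta=\Op(\tau'_\delta)$ and $B_\delta=\Op(b_\delta)$. Since $\im T'\geq0$, for a unit vector $f$ we have
\[
\|T'_\delta f\|\geq\im\la T'_\delta f,f\ra\geq\delta\big(c/2-C(\|T'_\delta f\|+C\delta)^2\big)-C\delta^2.
\]
Thus $\|T'_\delta f\|\geq c\delta$ for $0<\delta\leq\delta_0$, and the same holds for the adjoint. So $\|T_\delta'^{-1}\|\leq C/\delta$. The scalar version of this computation gives $|\tau'_\delta|\geq c\delta$.

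Let $X$ be multiplication by $e\cdot y$, so that $[X,\Op(b)]=\Op(i\pt_eb)$. Then $\pt_\delta T'_\delta=[X,T'_\delta]+O(\delta^k)$ in operator norm, and $\pt_\delta B_\delta=[X,B_\delta]+O(\delta^kI)$ in trace norm. Conjugation by $e^{isX}$ preserves the trace, so the two commutator terms cancel, and
\[
\pt_\delta\Tr(T_\delta'^{-1}B_\delta)=O(\delta^{k-2}I).
\]
Likewise $\pt_\delta(b_\delta/\tau'_\delta)=i\pt_e(b_\delta/\tau'_\delta)+O(\delta^{k-2}\Gamma)$. Integrating from $\delta=0$, we find
\begin{align*}
\Tr(T'^{-1}\Op(b))&=\Tr(T_\delta'^{-1}B_\delta)+O(\delta^{k-1}I),\\
\int\frac b{\tau'}\,d\xi&=\int\frac{b_\delta}{\tau'_\delta}\,d\xi+O(\delta^{k-1}\Gamma(x)).
\end{align*}
The second line with $\delta=\delta_0$ proves the second claim.

Each $S(1)$-seminorm of $1/\tau'_\delta$ is bounded by a power of $1/\delta$, and $\{1/\tau'_\delta,\tau'_\delta\}=0$. By \eqref{comp}, $T_\delta'^{-1}=\Op(1/\tau'_\delta)+O(\ell^{-2}\delta^{-k_0})$, where $k_0$ depends only on $n$. Poisson brackets have integral zero. So \eqref{comp} and \eqref{bounds} give, after increasing $k_0$,
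\[
\Tr(T_\delta'^{-1}B_\delta)=\iint\frac{b_\delta}{\tau'_\delta}+O(\ell^{-2}\delta^{-k_0}I).
\]
It remains to take $k=3k_0+1$ and $\delta=\delta_0\ell^{-1/(2k_0)}$.
\end{proof}

Apply the scalar part of this proof to $\psi b$, and sum over $\psi$. We obtain, for a fixed $k$,
\begin{equation}\label{pv}
\Big|\int\frac b\tau\,d\xi\Big|\leq C\|b\|_{C^k(\T)}.
\end{equation}
This holds for any function $\tau$ of $\xi$ with bounded derivatives and positive imaginary part which satisfies \eqref{nondeg2}. We can now prove the trace formula.

\begin{lem}\label{lem-formula}
Let $\ell\geq\ell_0$, $b\in S(\Gamma)$ and $K=\Gamma^{1/2}T^{-1}\Gamma^{1/2}$. Then
\[
\Tr\big(T^{-1}\Op(b)\big)=\iint\frac b\tau+O(\ell^{-3/2}I),\qquad\|K\|_2^2\leq|\Tr K|\leq CI.
\]
\end{lem}

\begin{proof}
Write $R=T^{-1}$, $R'=T'^{-1}$, $K'=\Gamma^{1/2}R'\Gamma^{1/2}$ and $B=\Op(b)$. We write $\psi,\theta,\chi$ also for the multipliers. Since $\im T'\geq\Gamma$, we have $K'^*K'\leq-\im K'$, and similarly $K^*K\leq-\im K$. Hence $\|K'\|\leq1$ and $\|K\|_2^2\leq|\Tr K|$. By Lemma \ref{lem-sector}, $\|K'\|_2^2\leq|\Tr K'|\leq CI$.

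We have $R-R'=iR\chi R'$ and $[R',\theta]=R'[\theta,T]R'$. As $\chi\theta=0$, it follows that $(R-R')\theta=(R-R')[\theta,T]R'$. The same holds with $\psi$ in place of $\theta$. Combining the two identities,
\[
(R-R')\psi=(R-R')QR',\qquad Q=[\theta,T]R'[\psi,T]+(1-\theta)[\psi,T].
\]
Since $\ell\pt_x\tau\in S(\Gamma)$, both commutators have symbols in $\ell^{-1}S(\Gamma)$. Modulo $\ell^{-2}S(\Gamma)$, the symbol of $[\psi,T]$ is supported in $\operatorname{supp}\psi$. So $(1-\theta)[\psi,T]$ has its symbol in $\ell^{-2}S(\Gamma)$. With \eqref{bounds} and $\|K'\|\leq1$, this gives $\|\Gamma^{-1/2}Q\Gamma^{-1/2}\|\leq C\ell^{-2}$. Therefore
\[
|\Tr((R-R')\psi B)|\leq C\ell^{-2}\|K-K'\|_2\|K'\|_2.
\]
On the other hand $\tau'=\tau$ on $\operatorname{supp}\psi$, so \eqref{comp} and Lemma \ref{lem-sector} give
\[
\Tr(R'\psi B)=\iint\frac{\psi b+\frac1{2i}\{\psi,b\}}\tau+O(\ell^{-3/2}I).
\]
The brackets cancel when we sum over $\psi$. Hence
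\[
\Tr(RB)=\iint\frac b\tau+O\big(\ell^{-3/2}I+\ell^{-2}I^{1/2}\|K\|_2\big).
\]
For $b=\Gamma$, this and \eqref{pv} give $\|K\|_2^2\leq|\Tr K|\leq CI+CI^{1/2}\|K\|_2$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-count}]
We take logarithms with argument in $[0,\pi]$ on the closed upper half-plane. For invertible $A$ with $\im A\geq0$ and $A-1$ of trace class, $\Tr\log A$ is a continuous branch of $\log\det A$. If $A$ is Hermitian, its imaginary part is $\pi n_-(A)$. Put
\[
F(\ell)=\Tr\log T_\ell-\iint\log\tau_\ell.
\]
By Lemma \ref{lem-formula} with $b=\ell\pt_\ell\tau$, and by \eqref{Gamma}, we have $|F'(\ell)|\leq C\ell^{-3/2}\mathcal R$ for $\ell\geq\ell_0$. Next, $\tau_\ell-1$ and its rescaled derivatives are $O(\phi_\ell*1_E)$. So as $\ell\to\infty$, both terms of $F$ equal $\iint(\tau_\ell-1)+o(1)$. Consequently
\begin{equation}\label{flow}
|F(\ell_0)|\leq C\mathcal R.
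\end{equation}
From now on $\ell=\ell_0$, so that $\Gamma$ is comparable to $\Gamma_1$ and $I\leq C\mathcal R$.

By \eqref{symb} and Schur's test, $\re T-\alpha\Gamma\leq H\leq\re T+\alpha\Gamma$ for all $\alpha\geq C$. Choose $\alpha\in[C,C+1]$ so that both $\re T\pm\alpha\Gamma$ are invertible; only a discrete set of values is excluded. Put $\zeta=\pm\alpha-i$. The operators $T+s\zeta\Gamma$, $0\leq s\leq1$, are invertible and have nonnegative imaginary part. If $k_q$ are the eigenvalues of $K$, then
\[
\det(T+s\zeta\Gamma)=\det T\,\prod_q(1+s\zeta k_q).
\]
Each factor moves along a segment avoiding $0$. Its argument therefore changes by less than $\pi$, and so by $\im(\zeta k_q)+O(|k_q|^2)$. Lidskii's theorem, Weyl's inequality $\sum|k_q|^2\leq\|K\|_2^2$ and Lemma \ref{lem-formula} now show that $\pi n_-(\re T\pm\alpha\Gamma)=\im\Tr\log T+O(\mathcal R)$. By monotonicity and \eqref{flow},
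\[
\pi n_-(H)=\iint\arg\tau+O(\mathcal R).
\]

Finally, fix $x,z$ and put $\varrho=\Gamma(x)+\int\phi_\ell(x-y)\Theta(y,z)\,dy$. Then $\|\tau(x,\cdot)-p_z\|_{C^k}\leq C\varrho$. We claim that
\[
\Big|\int\arg\tau(x,\xi)\,d\xi-\pi\int_{\{p_z<0\}}d\xi\Big|\leq C\varrho.
\]
If $\varrho$ is small, differentiate along the segment from $p_z$ to $\tau(x,\cdot)$ and use \eqref{pv}. Otherwise the claim is trivial. Multiplying by $\phi_\ell(x-z)$ and integrating in $x$ and $z$, we get $\iint\arg\tau=\pi\iint_{\{p<0\}}dx\,d\xi+O(I)$.
\end{proof}

We close the section with a way of recognizing symbols. Put $\gamma(x)=\int\phi(x-z)\Theta(x,z)\,dz$. For large $N$,
\begin{equation}\label{gamma}
\int\la x-y\ra^{-N}\gamma(x)\,dx\leq C\Gamma_1(y).
\end{equation}
Let $b$ be an admissible family supported in $\{|\xi|\leq2\}$, with values in a Hilbert space. We say that a map $\mathcal Bf(x)=\sum_{y\in\Z^n}k(x,y)f_y$, $x\in\R^n$, \emph{has the symbol} $b$ if, for all $N$,
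\[
\|k(x,y)-\check b_x(x-y)\|\leq C_N\gamma(x)\la x-y\ra^{-N}.
\]
Multiplying $\mathcal Bf$ by a bounded function $\mu(x)$ with $|\mu(x)-\mu(z)|\leq C\Theta(x,z)$ clearly multiplies the symbol by $\mu$.

\begin{lem}\label{lem-symbol}
Let $\mathcal B$ and $\mathcal B'$ have the symbols $b$ and $b'$, and let $\chi\in C_c^\infty(\R^n)$ be fixed. Then $\chi(D)\mathcal B$ has the symbol $\chi b$, and the matrix $\mathcal B^*\mathcal B'$ has the symbol $\la b',b\ra$.
\end{lem}

\begin{proof}
For any $z$, replacing $k(x',y)$ by $\check b_z(x'-y)$ causes an error of at most $C_N(\gamma(x')+\Theta(x',z))\la x'-y\ra^{-N}$. For the first claim, make this replacement with $z=x$ in $\int\check\chi(x-x')k(x',y)\,dx'$. The error has the required size because $\gamma(x')\leq\Theta(x',x)+C\la x-x'\ra^{n+2}\gamma(x)$.

For the second claim, make the replacement in both factors of $\int\la k'(x',y'),k(x',y)\ra\,dx'$. By Plancherel's theorem, the main term is the $(y-y')$-th Fourier coefficient of $\la b'_z,b_z\ra$. Averaging over $z$ with the weight $\phi(y-z)$ and using \eqref{gamma}, we obtain \eqref{symb}.
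\end{proof}

\section{Proofs of main results}\label{sec4}

We return to the setting of Section \ref{sec2}. The number $\mathcal N(\sigma)=\#\{j:\sigma_j<\sigma\}$ is the largest dimension of a subspace of $H^1(\Omega)$ on which $\int_\Omega|\nabla u|^2-\sigma\int_\Sigma|u|^2$ is negative definite.

\begin{prop}\label{prop-weyl}
If \eqref{hyp} holds with $r=1$, then for all $\sigma\geq1$
\[
\Big|\mathcal N(\sigma)-\frac{\omega_n}{(2\pi)^n}|\Sigma|\sigma^n\Big|\leq C|\Sigma|\sigma^{n-1}.
\]
\end{prop}

\begin{proof}
\emph{Step 1. Decomposition of the boundary.}
Choose a maximal family of disjoint balls $B_\Sigma(x_k,\rho_k/400)$, where $\rho_k=\rho(x_k)$. Let $\bx_k$ be a chart on $B_k^*=B_\Sigma(x_k,\rho_k/2)$ as in Lemma \ref{lem-chart}. Put
\[
U_k=\{|\bx_k|<\rho_k/50\},\qquad E_k=U_k\setminus\bigcup_{i<k}\bar U_i,
\]
and discard the empty $E_k$. Since $\rho$ is $1$-Lipschitz, the $U_k$ cover $\Sigma$, and each $\bar U_k$ meets at most $C$ sets $\bar U_i$, all with $\rho_i$ comparable to $\rho_k$. The sets $E_k$ partition $\Sigma$ up to a null set.

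We identify $E_k$ with its image in $\R^n$ and put $d_k=\operatorname{dist}(\cdot,\R^n\setminus E_k)$. The boundary of $E_k$ lies in at most $C$ Lipschitz images of spheres of radius comparable to $\rho_k$. Together with Lemma \ref{lem-chart}, this gives
\begin{equation}\label{cuts}
|\{0<d_k<h\}|\leq Ch\rho_k^{n-1}\quad(h>0),\qquad\sum_k\rho_k^{n-1}\leq C\int_\Sigma\rho^{-1}\leq C|\Sigma|.
\end{equation}

\emph{Step 2. Transplantation.}
Consider the map $\Psi(x,s)\mapsto\bx_k(x)$, defined for $(x,s)\in\mathcal G$ with $x\in B_k^*$. By Lemma \ref{lem-collar}(2) it is Lipschitz. We extend it to a $C_1$-Lipschitz map $\pi_k:\bar\Omega\to\R^n$, and put $\Xi_k=(\pi_k,t)$.

Let $O_k=\{d(\cdot,U_k)<c\rho_k\}$ with $c$ small. By Lemma \ref{lem-basic}(2),(3), all foot points of points of $O_k$ lie in $B_k^*$, and $O_k$ can be deformed into $B_k^*$. In particular $O_k$ is orientable, and we orient it compatibly with $(\bx_k,t)$ along $\Sigma$. If $x$ is a foot point of $y\in O_k$, then
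\begin{equation}\label{foot}
|\pi_k(y)-\bx_k(x)|\leq C_1t(y).
\end{equation}
Define the tent $\mathcal T_k=\{(x,t):0\leq t<\kappa d_k(x)\}$, with a small constant $\kappa$. If $y\in O_k$ and $\Xi_k(y)\in\mathcal T_k$, then by \eqref{foot} all foot points of $y$ lie in $E_k$. Hence the sets $O_k\cap\Xi_k^{-1}(\mathcal T_k)$ are pairwise disjoint, and each is relatively compact in $O_k$.

Let $V$ be a smooth function and $X$ a smooth divergence-free vector field on $\R^n\times[0,\infty)$, both compactly supported in $\mathcal T_k$. On $O_k$ define
\[
\hat V=V\circ\Xi_k,\qquad\iota_{\hat X}\,d\mathrm{vol}=\Xi_k^*(\iota_X\,dx\,dt),
\]
and extend both by zero. The form $\iota_X\,dx\,dt$ is closed, so Stokes' formula for Lipschitz maps gives
\begin{equation}\label{flux}
\int_\Omega\la\hat X,\nabla u\ra=\int_{E_k}Z\bar u\,dx,\qquad Z=-X_{n+1}(\cdot,0),\quad u\in H^1(\Omega).
\end{equation}
On $E_k$ put $\mu=\sqrt{\det G}$ and $A=\mu\operatorname{diag}(G^{-1},1)$, and extend both by zero. Then
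\begin{equation}\label{trans}
\begin{gathered}
\Big|\int_\Omega|\nabla\hat V|^2-\iint\la A\nabla V,\nabla V\ra\Big|\leq C\mathcal E,\\
\int_\Omega|\hat X-\nabla\hat V|^2\leq C\iint|X-A\nabla V|^2+C\mathcal E,
\end{gathered}
\end{equation}
where
\[
\mathcal E=\int_{E_k}\int_0^\infty\beta(x,t)\sup_{|x'-x|\leq C_1t}\big(|X|+|\nabla V|\big)^2(x',t)\,dt\,dx.
\]
To see this, change variables by $\Psi$. On $\mathcal G$, the map $\Xi_k\circ\Psi$ is the chart itself, and their differentials agree almost everywhere, so Lemma \ref{lem-collar}(1) applies. Outside $\mathcal G$ we have $\beta=1$, and we use \eqref{foot}, the Lipschitz bound for $\Xi_k$, and $J\leq C$.

\emph{Step 3. Trial functions.}
Let $\eps\leq10^{-2}$ be a small constant, to be fixed in Step 5. Multiply all lengths and coordinates by $L=\sigma/\eps$. The threshold $\sigma$ becomes $\eps$, and Step 2 is unaffected. We keep the notation for the rescaled objects, and write $\mathcal S=L^{n-1}|\Sigma|$, where $|\Sigma|$ is the original area. Now $\sum\rho_k^{n-1}\leq C\int_\Sigma\rho^{-1}\leq C\mathcal S$ and $\int_{\Sigma\times(0,s)}\beta\leq Cs^2\mathcal S$. From here on $c$ and $C$ may depend on $\eps$, unless we say otherwise.

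Fix $k$ and write $E=E_k$. We apply Section \ref{sec3} with
\begin{gather*}
w(x)=1_E(x)\Big(\la d_k(x)\ra^{-2}+\int_0^\infty\beta(x,t)\la t\ra^{-4}dt\Big),\\
\Theta(x,z)=|(1_EG)(x)-(1_EG)(z)|+w(x)+w(z).
\end{gather*}
By Lemma \ref{lem-chart} and \eqref{cuts}, condition \eqref{osc} holds with $\mathcal R_k=C\rho_k^{n-1}+2\int w$. A dyadic summation in $d_k$ and in $t$ gives
\begin{equation}\label{sumR}
\sum_k\mathcal R_k\leq C\mathcal S.
\end{equation}

Choose smooth cutoffs $0\leq\chi_0,\chi_1\leq1$, where $\chi_0=1$ for $|\xi|\leq1/2$ and $\chi_0=0$ for $|\xi|\geq1$, while $\chi_1=1$ for $|\xi|\leq1$ and $\chi_1=0$ for $|\xi|\geq2$. Put $P=1-\chi_0(D)$ and $|\xi|_G^2=G^{-1}\xi\cdot\xi$. Let $m$ be a smooth function of $|\xi|_G$, constant near $0$, such that
\[
m=|\xi|_G\ \text{ if }|\xi|_G\geq\eps/2,\qquad\max\{|\xi|_G,\eps/4\}\leq m\leq\eps/2\ \text{ otherwise}.
\]
Let $0<\vartheta\leq1$ be smooth, with $\vartheta=1$ on $[0,2]$ and $2\leq s\vartheta(s)\leq3$ for $s\geq2$. For $x\in E$ put $b=\chi_1(\xi)\vartheta(|\xi|_G/\eps)$ and
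\[
\mathbf v_x=b\,e^{-tm},\qquad\mathbf y_x=i\mu\,\frac{G^{-1}\xi}m\,b\,e^{-tm}.
\]
For $x\notin E$ put $b=0$, $\mathbf v_x=0$ and $\mathbf y_x=0$. Let $\mathbf v^\flat$ and $\mathbf y^\flat$ be the convolutions in $x$ with a fixed compactly supported mollifier. Let $\zeta(x,t)$ be a smooth cutoff with bounded gradient, supported in $\{t\leq\kappa d_k-1\}$ and equal to $1$ on $\{t\leq\kappa d_k-3\}$. For $f\in\ell^2(\Z^n)$ define
\begin{gather*}
V=\zeta\sum_y\check{\mathbf v}^\flat_x(x-y)f_y,\qquad Y=\zeta\sum_y\check{\mathbf y}^\flat_x(x-y)f_y,\qquad X=(-\pt_tY,\operatorname{div}_xY),\\
V^0=V(\cdot,0),\qquad F_0=\sum_y\check\chi_1(x-y)f_y.
\end{gather*}
The field $X$ is divergence-free, so Step 2 applies to $V$ and $X$.

We regard $\nabla V$ and $X$ as functions of $x$ with values in $L^2(0,\infty)^{n+1}$. As functions of $f$, the maps $\nabla V$, $X$, $V^0$, $Z$ and $F_0$ have the symbols
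\[
(i\xi,-m)be^{-tm},\qquad\mu\big(iG^{-1}\xi,-|\xi|_G^2/m\big)be^{-tm},\qquad b,\qquad\mu b|\xi|_G^2/m,\qquad\chi_1.
\]
Indeed, $\mathbf v^\flat-\mathbf v$ and $\nabla_x\mathbf v^\flat$ are $O(\gamma(x)e^{-ct})$ with all their derivatives in $\xi$ and $t$, and likewise for $\mathbf y$. For $x\in E$ the cutoff matters only where $t\geq\kappa d_k-3$, and there $e^{-ct}\leq Cw(x)e^{-ct/2}\leq C\gamma(x)e^{-ct/2}$. For $x\notin E$, both $\zeta$ and $b$ vanish.

Moreover, $|X|+|\nabla V|\leq C_Ne^{-ct}\sum_y\la x-y\ra^{-N}|f_y|$. Hence, by \eqref{gamma},
\begin{equation}\label{err}
\mathcal E\leq C\int w(x)\sum_y\la x-y\ra^{-N}|f_y|^2dx\leq C\la\Gamma_1f,f\ra.
\end{equation}
Note that the matrix $\Gamma_1$ has the symbol zero.

\emph{Step 4. Lower bound.}
Define a Hermitian matrix $H_k^+$ by
\begin{align*}
\la H_k^+f,f\ra={}&\iint\la A\nabla V,\nabla V\ra-\eps\int\mu|V^0|^2\\
&+\int_{\R^n\setminus E}|F_0|^2+\|Pf\|^2+C\la\Gamma_1f,f\ra.
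\end{align*}
By \eqref{trans} and \eqref{err}, this is at least $\int_\Omega|\nabla\hat V|^2-\eps\int_\Sigma|\hat V|^2$ if $C$ is large. The functions $\hat V$ for different $k$ have disjoint supports, so
\begin{equation}\label{lower}
\mathcal N(\sigma)\geq\sum_kn_-(H_k^+).
\end{equation}
By Lemma \ref{lem-symbol}, $H_k^+$ has the symbol
\[
p^+=\mu b^2\Big(\frac{|\xi|_G^2+m^2}{2m}-\eps\Big)+(1-\chi_0)^2\quad\text{for }x\in E,
\]
and $p^+=\chi_1^2+(1-\chi_0)^2$ for $x\notin E$. Thus $p=p^+$ satisfies
\begin{equation}\label{shape}
\begin{cases}
p\leq-c&\text{if }x\in E,\ |\xi|_G\leq\eps/2,\\
p=\mu(|\xi|_G-\eps)&\text{if }x\in E,\ \eps/2\leq|\xi|_G\leq2\eps,\\
p\geq c&\text{otherwise}.
\end{cases}
\end{equation}

\emph{Step 5. Upper bound.}
Let $u\in H^1(\Omega)$. In the $k$-th chart let $F_k$ be the trace of $u$ on $E_k$, extended by zero. Let $f_k$ be the sequence whose Fourier series agrees on $[-\pi,\pi)^n$ with the Fourier transform of $F_k$. The function $F_0$ built from $f_k$ is then $\chi_1(D)F_k$, and $\|Pf_k\|\leq\|PF_k\|$. Build $V_k$, $X_k$ and $Z_k$ from $f_k$, and put $u'=u-\sum_k\hat V_k$. This depends linearly on $u$, and $u'=F_k-V_k^0$ on $E_k$. By \eqref{flux} and the disjointness of the supports,
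\begin{equation}\label{dual}
\begin{split}
\|\nabla u\|^2\geq{}&\tfrac12\|\nabla u'\|^2\\
&+\sum_k\Big(\|\nabla\hat V_k\|^2+2\re\la Z_k,F_k-V_k^0\ra-2\|\hat X_k-\nabla\hat V_k\|^2\Big).
\end{split}
\end{equation}

We claim that, for $u$ in a subspace of codimension at most $C\mathcal S$,
\begin{equation}\label{high}
8c_2\sum_k\|P(F_k-V_k^0)\|^2\leq\|\nabla u'\|^2,
\end{equation}
where $c_2>0$ does not depend on $\eps$. Since $(1-\chi_0)^2\leq C\int_{|h|<1}|e^{ih\cdot\xi}-1|^2dh$, the sum in \eqref{high} is at most a constant times
\[
\iint_{x,x'\in\Sigma,\ d(x,x')<2}|u'(x)-u'(x')|^2+\int_W|u'|^2,\qquad W=\bigcup_k\{0<d_k<1\}.
\]
Let $\{z_q\}$ be a maximal $1$-separated subset of $(\Sigma,d)$. Lemma \ref{lem-trace} on the balls $B(z_q,3)$ bounds the first term by $C\|\nabla u'\|^2$. The same lemma bounds the second term, provided that $u'$ has mean zero on each ball $B(z_q,1)$ that meets $W$. These constants do not depend on $\eps$.

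It remains to count those balls. Their centres lie within distance $3$ of some $\pt U_i$. Each set $U_i$ with $\rho_i\geq1$ accounts for at most $C\rho_i^{n-1}$ centres. For any other such centre, Lemma \ref{lem-basic}(3) shows that $\rho\leq C$ on $B_\Sigma(z_q,1/2)$. These balls are disjoint and have area at least $c$, so there are at most $C\int_\Sigma\rho^{-1}$ of them. This proves the claim, and it yields
\[
\tfrac12\|\nabla u'\|^2\geq\sum_k\big(2c_2\|PF_k\|^2-4c_2\|PV_k^0\|^2\big).
\]

Now drop the index $k$. Let $\tilde\mu=\mu$ on $E$ and $\tilde\mu=-1$ elsewhere, so that $\int_E\mu|u|^2=\int\tilde\mu|F|^2$. Write $F=F_0+F_1$. Then $F_1=PF_1$ and $\|F_1\|\leq\|PF\|$. If $4\eps\leq c_2$, the Cauchy--Schwarz inequality gives
\begin{align*}
2\re\la Z,F\ra-\eps\int\tilde\mu|F|^2\geq{}&2\re\la Z,F_0\ra-\eps\int\tilde\mu|F_0|^2\\
&-\frac2{c_2}\|P(Z-\eps\tilde\mu F_0)\|^2-c_2\|PF\|^2.
\end{align*}
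We insert the last two inequalities in \eqref{dual} and use \eqref{trans} and \eqref{err}. On the subspace where \eqref{high} holds, we obtain
\[
\int_\Omega|\nabla u|^2-\eps\int_\Sigma|u|^2\geq\sum_k\la H_k^-f_k,f_k\ra,
\]
where
\begin{align*}
\la H_k^-f,f\ra={}&\iint\la A\nabla V,\nabla V\ra+2\re\la Z,F_0-V^0\ra-\eps\int\tilde\mu|F_0|^2\\
&+c_2\|Pf\|^2-4c_2\|PV^0\|^2-\frac2{c_2}\|P(Z-\eps\tilde\mu F_0)\|^2\\
&-C\iint|X-A\nabla V|^2-C\la\Gamma_1f,f\ra.
\end{align*}
Consequently
\begin{equation}\label{upper}
\mathcal N(\sigma)\leq C\mathcal S+\sum_kn_-(H_k^-).
\end{equation}

We compute the symbol $p^-$ of $H_k^-$ line by line, using Lemma \ref{lem-symbol}. The first line contributes $\eps\chi_1^2$ for $x\notin E$, and
\[
\mu\Big(b^2\,\frac{|\xi|_G^2+m^2}{2m}+2b(\chi_1-b)\frac{|\xi|_G^2}m-\eps\chi_1^2\Big)
\]
for $x\in E$. This is at most $-\mu\eps/2$ if $|\xi|_G\leq\eps/2$, and equals $\mu(|\xi|_G-\eps)$ if $\eps/2\leq|\xi|_G\leq2\eps$. If $|\xi|_G\geq2\eps$, it equals $\mu\chi_1^2(|\xi|_G\vartheta(2-\vartheta)-\eps)\geq\mu\eps\chi_1^2$.

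On the support of $1-\chi_0$, the symbols of $V^0$ and of $Z-\eps\tilde\mu F_0$ are bounded by an absolute multiple of $\eps$. So the second line contributes $(1-\chi_0)^2(c_2-O(\eps^2))$, with a constant independent of $\eps$. We now fix $\eps$ so that the last factor is at least $c_2/2$.

The third line contributes a nonpositive symbol which vanishes unless $x\in E$ and $|\xi|_G<\eps/2$. Hence $p^-$ also satisfies \eqref{shape}.

\emph{Step 6. Conclusion.}
By \eqref{shape}, Proposition \ref{prop-count} applies to both matrices, and
\[
n_-(H_k^\pm)=\frac{\omega_n\eps^n}{(2\pi)^n}\int_{E_k}\mu\,dx+O(\mathcal R_k).
\]
The integrals add up to $L^n|\Sigma|$, and $\eps L=\sigma$. The proposition follows from \eqref{lower}, \eqref{upper} and \eqref{sumR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $r=1$ and that $\Sigma$ is smooth. Proposition \ref{prop-weyl} says that, for some $C'\geq1$ and all $\sigma\geq1$,
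\[
\sigma^{n-1}(\sigma-C')\leq\frac{(2\pi)^n}{\omega_n|\Sigma|}\,\mathcal N(\sigma)\leq\sigma^{n-1}(\sigma+C').
\]
Taking $\sigma=s_j+2C'$ gives $\mathcal N(\sigma)>j$, so $\sigma_j<s_j+2C'$. If $s_j\geq2C'$, taking $\sigma=s_j-C'$ gives $\mathcal N(\sigma)\leq j$, so $\sigma_j\geq s_j-C'$. If $s_j<2C'$, we just use $\sigma_j\geq0$. In all cases $|\sigma_j-s_j|\leq2C'$.

Next consider the product $\Sigma\times[0,2]$. Its boundary is totally geodesic and has area $2|\Sigma|$. By the Gauss equation and Lemma \ref{lem-basic}(3), each component satisfies \eqref{hyp} with $r=1$ and with $v$ replaced by $c$. We add the estimates of Proposition \ref{prop-weyl} over the components and argue as above. For the Steklov eigenvalues $\sigma_j'$ of the product, this gives $|\sigma'_{2j}-s_j|\leq C$.

By separation of variables, these eigenvalues are $\sqrt{\lambda_i}\tanh\sqrt{\lambda_i}$ and $\sqrt{\lambda_i}\coth\sqrt{\lambda_i}$, the latter being $1$ if $\lambda_i=0$. Both differ from $\sqrt{\lambda_i}$ by at most $1$, so $|\sigma'_{2j}-\sqrt{\lambda_j}|\leq1$. This proves \eqref{weyl}, and hence \eqref{main}.
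\end{proof}

\begin{proof}[Proof of Corollary \ref{corr1}]
Apply Theorem \ref{thm1} with $r=D$ and $v=|\Omega|/D^{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-ex}]
In this proof constants depend only on $n$. For small $\alpha>0$, let $\Omega$ be a smooth convex domain which contains the double cone $\{(x,y)\in\R^n\times\R:|y|<\alpha(1-|x|)\}$ and lies in its $\alpha^3$-neighbourhood. Then $\Omega$ contains a ball of radius $\alpha/2$. Its boundary has nonnegative curvature and intrinsic diameter at most $2\pi$, so $\lambda_j\geq cj^{2/n}$ for all $j$ by the estimate of Li and Yau \cite{LY86}.

Let $s\in[C\alpha^2,1/4]$ be a power of $1/2$. Over the shell $\{s<1-|x|<2s\}$, the vertical thickness of $\Omega$ is at most $C\alpha s$. The shell contains at least $c\alpha^{-n}s^{1-n/2}\geq c\alpha^{-n}$ disjoint cubes of side $\alpha\sqrt s$. A bump function of $x$ supported in one of them has Steklov Rayleigh quotient at most $C\alpha s/(\alpha^2s)=C/\alpha$.

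Using all these values of $s$, we find $j\geq c\alpha^{-n}\log(1/\alpha)$ with $\sigma_j\leq C/\alpha$. Thus
\[
\alpha\big(\sqrt{\lambda_j}-\sigma_j\big)\geq c\big(\log(1/\alpha)\big)^{1/n}-C.
\]
Dilating $\Omega$ by $2/\alpha$ and letting $\alpha\to0$ completes the proof.
\end{proof}

\end{document}
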